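\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\T{\mathcal{T}}
\def\C{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\Mod{\mathrm{Mod}}
\def\WP{\mathrm{WP}}
\def\diam{\mathrm{diam}}

\title{A fundamental domain for right-angled Artin subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Clay, Leininger and Mangahas: large
  powers of mapping classes that are fully supported on disjoint or overlapping
  nonannular subsurfaces generate a right-angled Artin group which embeds
  quasi-isometrically in the mapping class group, and in Teichm\"uller space
  with either standard metric. The proof exhibits a fundamental domain for the
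  action on the pants graph. It needs no distance formula, no ordering of
  subsurfaces and no normal form theorem, and it also shows that the subgroup is
  a Lipschitz retract of the mapping class group.
\end{abstract}

\section{Introduction}

Let $\Mod(S)$ be the mapping class group of a surface $S$ of finite type. Large
powers of independent pseudo-Anosov elements generate a free group, by work of
McCarthy \cite{mccarthy} and Ivanov \cite{ivanov}. When the elements are
supported on subsurfaces some of them may commute, and Koberda \cite{koberda}
showed that one then obtains a right-angled Artin group. Quasi-isometrically
embedded examples were found by Crisp and Wiest \cite{crispwiest}, and Clay,
Leininger and Mangahas \cite{clm} proved the following general result. The
terminology, and the sharper form that we prove (Theorem \ref{T:main2}), are
given in Section \ref{S:notation}.

\begin{theorem}[Clay--Leininger--Mangahas] \label{T:main}
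Let $f_1,\ldots,f_n \in \Mod(S)$ be fully supported on nonannular subsurfaces,
any two of which are disjoint or overlap. For all large $k$, the group
$\langle f_1^k,\ldots,f_n^k\rangle$ is a right-angled Artin group, and it is
quasi-isometrically embedded in $\Mod(S)$. Its orbit maps to Teichm\"uller space
are quasi-isometric embeddings for the Teichm\"uller metric and for the
Weil--Petersson metric.
\end{theorem}

The proof in \cite{clm} attaches a subsurface to each syllable of a word in
normal form and shows that each of these subsurfaces carries a large projection.
It then compares a partial order on syllables with one on subsurfaces to see that
no subsurface is counted twice, and adds up the projections using the distance
formula of Masur and Minsky \cite{mm2}. Runnels \cite{runnels} and Oh and Park
\cite{ohpark} consider more general supports, the latter in hierarchically
hyperbolic groups. They prove injectivity by ping-pong, but for undistortion they
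return to syllables and the distance formula. In his analogue for
$\mathrm{Out}(F_n)$, Taylor \cite{taylor} replaces the distance formula by a
direct count along a geodesic (compare \cite{atw}), while keeping the syllable
estimates and both partial orders.

In this paper no projections are added up, and we only ever project to the $n$
given subsurfaces. Each of them provides a real function $h_i$ on the pants
graph, which measures progress in the direction of the $i$th generator. We show
that the set
\[ D = \{\, -\tfrac12 \le h_i < \tfrac12 \text{ for all } i \,\} \]
is a fundamental domain for the right-angled Artin group $G$. Ping-pong shows
that its translates are disjoint. The additional observation is that every
neighbor of a vertex of $D$ lies in a translate of $D$ by an element of length at
most $n$. A path in the pants graph therefore spells out a word in $G$ at most
$n$ times as long, and this is the required lower bound on distance.

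The argument gives somewhat more than undistortion.

\begin{corollary} \label{C:retract}
In Theorem \ref{T:main}, for all large $k$ there is a Lipschitz map from
$\Mod(S)$ to $G=\langle f_1^k,\ldots,f_n^k\rangle$ which is the identity on $G$
and commutes with left multiplication by $G$.
\end{corollary}

\noindent {\bf Remarks.}

\smallskip

\noindent
1. No result of \cite{clm} is used. For the statement about $\Mod(S)$ in Theorem
\ref{T:main2} we need only basic surface topology and the connectivity of the
curve and pants graphs. To pass to Teichm\"uller space we quote theorems of Brock
and Linch, both of which also appear in \cite{clm}.

\smallskip

\noindent
2. Several ingredients are borrowed. Lemma \ref{L:projections}(b) is a weak form
of Behrstock's inequality \cite{behr}, and the proof we include is Leininger's
(see \cite{mangahas}). Lemma \ref{L:disjoint} is a version of the ping-pong lemma
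for right-angled Artin groups \cite{koberda}; ping-pong with subsurface
projections appears in \cite{mangahas,runnels}. The formula for $h_i$ is modeled
on McShane's extension of Lipschitz functions \cite{mcshane}. Reading a word off
the tiles that a path visits is the classical argument of \v{S}varc and Milnor.
Lipschitz retractions are used to prove undistortion in \cite{handelmosher}, and
are built from fundamental domains, for certain subgroups of right-angled Artin
groups, in \cite{huang}. What we believe to be new is the domain $D$, together
with Lemma \ref{L:neighbors} and the resulting retraction.

\subsection{Plan of the paper}

Section \ref{S:notation} fixes terminology and ends with the precise statement.
Section \ref{S:projections} recalls the pants graph and proves the two estimates
on projections that we need. Section \ref{S:domain}, which does not mention
surfaces, constructs a fundamental domain from functions $h_1,\ldots,h_n$ with
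four simple properties. In Section \ref{S:proofs} we write down such functions on
the pants graph and deduce the results above.

\section{Notation and terminology} \label{S:notation}

\subsection{Quasi-isometries} \label{S:qi}

A map $F$ between metric spaces is a {\em quasi-isometric embedding} if there are
$A \ge 1$ and $B \ge 0$ such that each of $d(x,y)$ and $d(F(x),F(y))$ is at most
$A$ times the other plus $B$, for all $x,y$.

Finitely generated groups carry left-invariant word metrics, and $|g|$ denotes
word length. If such a group acts by isometries on a metric space and $z$ is a
point, then the triangle inequality gives
\begin{equation} \label{E:upper}
d(z,gz) \le \lambda |g|,
\end{equation}
where $\lambda$ is the largest distance that a generator moves $z$. So the orbit
map is a quasi-isometric embedding as soon as there are $A,B$ with
$|g| \le A\, d(z,gz)+B$ for all $g$. This condition does not depend on $z$.

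\subsection{Right-angled Artin groups}

Let $\Gamma$ be a simplicial graph with vertices $s_1,\ldots,s_n$, and write
$i \sim j$ when $s_i$ and $s_j$ span an edge. The {\em right-angled Artin group}
of $\Gamma$ is
\[ G = G(\Gamma) = \langle s_1,\ldots,s_n \mid s_is_j = s_js_i \text{ for } i \sim j \rangle, \]
and $d_G$ is the word metric for these generators.

\subsection{Surfaces}

Throughout, $S$ is connected and oriented, of genus $g$ with $p$ punctures, and
$3g-3+p \ge 1$. We fix a complete hyperbolic metric of finite area on $S$ and
represent essential simple closed curves by geodesics, which we call {\em
curves}. A {\em multicurve} is a union of disjoint curves.

By a {\em subsurface} we mean a component $X$ of the complement of a (possibly
empty) multicurve, other than a pair of pants. These are the standard
representatives of the connected, essential, nonannular subsurfaces. Thus $X$ is
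open, and its frontier $\partial X$ is a multicurve. Two subsurfaces {\em
overlap} if they intersect and neither contains the other. Since they are
connected, each then meets the frontier of the other.

The {\em curve graph} $\C(X)$ has a vertex for each curve contained in $X$. Edges
join disjoint curves, or curves that intersect minimally when $X$ is a one-holed
torus or a four-holed sphere. This graph is connected.

A mapping class $f$ is {\em supported} on $X$ if it has a representative that is
the identity off $X$, and {\em fully supported} on $X$ if in addition its
restriction to $X$ is pseudo-Anosov. Its {\em translation length} is
$\tau_X(f) = \lim_{m \to \infty} d_{\C(X)}(c,f^mc)/m$, for any vertex $c$. By
subadditivity the limit is an infimum, so
\begin{equation} \label{E:translation}
d_{\C(X)}(c,f^m c) \ge |m|\, \tau_X(f) \quad \text{for all } m \in \mathbb Z.
\end{equation}

\subsection{Homomorphisms}

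Following \cite{clm}, subsurfaces $\mathbb X = \{X_1,\ldots,X_n\}$ form a {\em
nice realization} of $\Gamma$ if, for all $i \ne j$, the subsurfaces $X_i$ and
$X_j$ are disjoint when $i \sim j$ and overlap otherwise. If each $f_i$ is
supported on $X_i$, then $f_i$ and $f_j$ commute for $i \sim j$, so
$s_i \mapsto f_i$ defines a homomorphism $\phi \colon G \to \Mod(S)$. Through
$\phi$, the group $G$ acts on the Teichm\"uller space $\T(S)$ by isometries of
the Teichm\"uller metric $d_\T$ and of the Weil--Petersson metric $d_\WP$.

Here is the full form of the main theorem of \cite{clm}. The constant $C$ does
not depend on the mapping classes.

\begin{theorem} \label{T:main2}
For every nice realization $\mathbb X$ of $\Gamma$ in $S$ there is $C>0$ such
that the following holds. If each $f_i$ is fully supported on $X_i$ with
$\tau_{X_i}(f_i) \ge C$, then $\phi \colon G \to \Mod(S)$ is injective and is a
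quasi-isometric embedding, and the orbit maps from $G$ to $(\T(S),d_\T)$ and to
$(\T(S),d_\WP)$ are quasi-isometric embeddings.
\end{theorem}

Theorem \ref{T:main} follows, because $\tau_X(f^k) = k\,\tau_X(f)$ for $k \ge 1$,
and $\tau_X(f)>0$ whenever $f$ is fully supported on $X$ \cite{mm1}.

\section{Projections and distance estimates} \label{S:projections}

\subsection{The pants graph}

A {\em pants decomposition} is a maximal multicurve. These are the vertices of
the {\em pants graph} $\PP(S)$. Two are adjacent if one is obtained from the
other by replacing a single curve with one that intersects it minimally; in
particular, adjacent pants decompositions cross at most twice. The pants graph is
connected \cite{hatcherthurston,hatcher}, and $\Mod(S)$ acts on it by
automorphisms. We write $d_\PP$ for its path metric.

By a theorem of Bers, there is $L=L(S)$ such that every $x \in \T(S)$ has a pants
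decomposition whose curves all have length less than $L$ in $x$. Call such a
decomposition {\em short} for $x$. The next two results are all that we need to
know about the metrics on $\T(S)$. The first is one half of
\cite[Theorem 1.1]{brock}, and the second is from \cite{linch}.

\begin{theorem}[Brock] \label{T:brock}
There are constants $A,B$, depending only on $S$, such that
$d_\PP(P,P') \le A\, d_\WP(x,x') + B$ whenever $P$ is short for $x$ and $P'$ is
short for $x'$.
\end{theorem}

\begin{theorem}[Linch] \label{T:linch}
There is a constant $A'$, depending only on $S$, such that $d_\WP \le A' d_\T$.
\end{theorem}

\subsection{Projections}

We recall the subsurface projections of \cite{mm2}. The {\em pieces} of a
multicurve $\gamma$ in a subsurface $X$ are the components of $\gamma \cap X$.
Since geodesics form no bigons, a piece $a$ is a curve or an essential arc of
$X$. If $a$ is a curve, put $\pi_X(a) = \{a\}$. If $a$ is an arc, take a regular
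neighborhood in $X$ of $a$ together with the boundary components at which it
ends, and let $\pi_X(a) \subset \C(X)$ consist of those boundary curves of this
neighborhood that are essential and nonperipheral in $X$. There is at least one,
as $X$ is not a pair of pants.

Let $\pi_X(\gamma)$ be the union of the sets $\pi_X(a)$ over all pieces of
$\gamma$. For multicurves that meet $X$, put
\[ d_X(\gamma,\gamma') = \diam_{\C(X)}\big(\pi_X(\gamma) \cup \pi_X(\gamma')\big). \]
This satisfies the triangle inequality. We use three standard facts.
\begin{enumerate}
\item[(P1)] Every pants decomposition meets $X$. Otherwise we could enlarge it by
  a curve of $X$.
\item[(P2)] If $f \in \Mod(S)$ preserves $X$, then
  $\pi_X(f\gamma) = f\pi_X(\gamma)$. In particular, $f$ preserves $d_X$. If $f$
  is supported on a subsurface disjoint from $X$, then it fixes every curve of
  $X$, and so $\pi_X(f\gamma) = \pi_X(\gamma)$.
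\item[(P3)] There is $\kappa \ge 1$ such that
  $\diam(\pi_X(a) \cup \pi_X(b)) \le \kappa$ whenever $a$ and $b$ are pieces in
  $X$, of any two multicurves, that are equal or cross at most twice. Indeed,
  there are only finitely many such pairs up to homeomorphism of $X$, and $\C(X)$
  is connected.
\end{enumerate}

\subsection{Two estimates}

Fix a nice realization $\mathbb X$ and a pants decomposition $P_0$. Abbreviate
$\pi_i = \pi_{X_i}$ and $d_i = d_{X_i}$.

\begin{lemma} \label{L:projections}
There is $M \ge 1$, depending only on $\mathbb X$ and $P_0$, such that for all
pants decompositions $P$ and $Q$:
\begin{enumerate}
\item[(a)] if $P$ and $Q$ are equal or adjacent, then $d_i(P,Q) \le M$ for all $i$;
\item[(b)] if $X_i$ and $X_j$ overlap, then
  $\min\{d_i(P,P_0),\, d_j(P,P_0)\} \le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa$ so that (P3) holds for every $X_i$. Let $M$ be $2\kappa$ plus the
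largest of the numbers $d_i(\partial X_j,P_0)$ for overlapping $X_i,X_j$ (or
$M = 2\kappa$ if there are none). Part (a) is immediate from (P3).

For (b) we claim that, after possibly exchanging $i$ and $j$, some piece $a$ of
$P$ in $X_i$ crosses $\partial X_j$ at most twice. Take any piece of $P$ in
$X_i$. If it crosses $\partial X_j$ three or more times, consider three
consecutive crossings. The subsurface $X_j$ lies on at least one side of the
middle one, so one of the two subarcs between these crossings is a piece of $P$
in $X_j$. This subarc lies in $X_i$, so it does not cross $\partial X_i$ at all.
This proves the claim.

By (P3), every curve in $\pi_i(P) \cup \pi_i(\partial X_j)$ lies within $\kappa$
of a fixed curve of $\pi_i(a)$. Hence $d_i(P,\partial X_j) \le 2\kappa$, and
$d_i(P,P_0) \le M$ by the triangle inequality.
\end{proof}

\section{Fundamental domains for right-angled Artin groups} \label{S:domain}

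In this section $G=G(\Gamma)$ acts by automorphisms on a graph with vertex set
$V$. We suppose that $h_1,\ldots,h_n \colon V \to \mathbb R$ are functions such
that, for all $v,w \in V$:
\begin{enumerate}
\item[(H1)] $h_i(s_iv) = h_i(v)+1$;
\item[(H2)] $h_i(s_jv) = h_i(v)$ if $i \sim j$;
\item[(H3)] $\min\{|h_i(v)|,|h_j(v)|\} < \frac14$ if $i \ne j$ and $i \not\sim j$;
\item[(H4)] $|h_i(v)-h_i(w)| \le \frac14$ if $v$ and $w$ are adjacent.
\end{enumerate}
Put $J = [-\frac12,\frac12)$ and
\[ D = \{ v \in V \mid h_i(v) \in J \text{ for all } i \}. \]

\begin{lemma} \label{L:disjoint}
If $v \in D$ and $\sigma \in G$ is nontrivial, then $\sigma v \notin D$.
\end{lemma}

\begin{proof}
Write $\sigma$ as a product of nonzero powers of generators, using as few factors
as possible, and let $s_i^e$ be the leftmost factor. We show by induction on the
number of factors that
\[ h_i(\sigma v) \in e + J. \]
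As $e \ne 0$, this implies both $\sigma v \notin D$ and
$|h_i(\sigma v)| \ge \frac12$.

Split the product as $\sigma = s_i^e \alpha \beta$, where $\alpha$ is the longest
(possibly empty) run of factors whose generators are adjacent to $s_i$ in
$\Gamma$. By (H1) and (H2),
\[ h_i(\sigma v) = e + h_i(\beta v), \]
so we need $h_i(\beta v) \in J$. If $\beta$ is empty, this holds because
$v \in D$. Otherwise $\beta$ begins with a power of some $s_j$ with
$j \not\sim i$. Also $j \ne i$, or we could commute this factor past $\alpha$ and
merge it with $s_i^e$. The product $\beta$ again has as few factors as possible,
so $|h_j(\beta v)| \ge \frac12$ by induction. Now (H3) gives
$|h_i(\beta v)| < \frac14$.
\end{proof}

\begin{lemma} \label{L:neighbors}
If $w$ is adjacent to a vertex of $D$, then $w \in \sigma D$ for some
$\sigma \in G$ with $|\sigma| \le n$.
\end{lemma}

\begin{proof}
By (H4), $|h_i(w)| \le \frac34$ for all $i$. So there are $e_i \in \{-1,0,1\}$
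with $h_i(w) - e_i \in J$. Let $I = \{ i \mid e_i \ne 0\}$. For $i \in I$ we have
$|h_i(w)| \ge \frac12$, so by (H3) the generators $s_i$ with $i \in I$ are
pairwise adjacent in $\Gamma$. Put
\[ \sigma = \prod_{i \in I} s_i^{e_i} \quad \text{and} \quad u = \sigma^{-1}w. \]
We check that $h_j(u) \in J$ for every $j$.

If $j \in I$, or if $j \sim i$ for all $i \in I$, then (H1) and (H2) give
$h_j(u) = h_j(w) - e_j \in J$. In particular, for $i \in I$ we have
\[ |h_i(u)| \ge |e_i| - |h_i(w)| \ge \tfrac14. \]
Any remaining index $j$ satisfies $j \ne i$ and $j \not\sim i$ for some
$i \in I$. Then $|h_j(u)| < \frac14$ by the last inequality and (H3).
\end{proof}

\begin{corollary} \label{C:domain}
Suppose that the graph is connected, with path metric $d$, and that $D$ is
nonempty. Then each vertex $v$ lies in $\sigma D$ for exactly one element
$\sigma = r(v)$ of $G$. The map $r \colon V \to G$ is $G$--equivariant, and
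$d_G(r(v),r(w)) \le n\, d(v,w)$ for all $v,w \in V$.
\end{corollary}

\begin{proof}
The translates of $D$ are disjoint by Lemma \ref{L:disjoint}. If
$v \in \sigma D$ and $w$ is adjacent to $v$, then Lemma \ref{L:neighbors},
applied to $\sigma^{-1}w$, shows that $w \in \sigma\sigma' D$ with
$|\sigma'| \le n$. By connectivity the translates cover $V$, and $r$ moves by at
most $n$ along each edge. Equivariance is clear from the definition.
\end{proof}

\section{\texorpdfstring{The proof of Theorem \ref{T:main2}}{The proof of Theorem 2.1}} \label{S:proofs}

Let $\mathbb X$ be a nice realization of $\Gamma$. Choose a point $x \in \T(S)$
and a pants decomposition $P_0$ that is short for $x$. Let $M$ be given by Lemma
\ref{L:projections}, and set
\[ C = 5M. \]
Now suppose that each $f_i$ is fully supported on $X_i$ with
$\tau_i := \tau_{X_i}(f_i) \ge C$, and let $G$ act on $\PP(S)$ through $\phi$.

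\begin{theorem} \label{T:technical}
There is a $G$--equivariant, $n$--Lipschitz map $r$ from the vertex set of
$\PP(S)$ to $G$ with $r(P_0) = 1$.
\end{theorem}

\begin{proof}
For a pants decomposition $P$, define
\[ h_i(P) = \inf_{m \in \mathbb Z} \left( m + \frac{d_i(P,f_i^mP_0)}{\tau_i} \right). \]
By (P2) and \eqref{E:translation} we have $d_i(P_0,f_i^mP_0) \ge |m|\tau_i$. So,
by the triangle inequality, the $m$th term is at least
$m + |m| - d_i(P,P_0)/\tau_i$, and hence at least $-d_i(P,P_0)/\tau_i$. The term
with $m=0$ equals $d_i(P,P_0)/\tau_i$. Thus $h_i$ is finite, and
\begin{equation} \label{E:size}
|h_i(P)| \le d_i(P,P_0)/\tau_i.
\end{equation}
Replacing $P$ by $Q$ changes each term by at most $d_i(P,Q)/\tau_i$, so also
\begin{equation} \label{E:lipschitz}
|h_i(P)-h_i(Q)| \le d_i(P,Q)/\tau_i.
\end{equation}

We verify the hypotheses of Section \ref{S:domain}. By (P2) we have
$d_i(f_iP,f_i^mP_0) = d_i(P,f_i^{m-1}P_0)$, and shifting $m$ by one gives (H1).
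If $i \sim j$, then $\pi_i(f_jP) = \pi_i(P)$ by (P2), which gives (H2). Since
$M/\tau_i \le \frac15$, property (H3) follows from \eqref{E:size} and Lemma
\ref{L:projections}(b), and (H4) follows from \eqref{E:lipschitz} and Lemma
\ref{L:projections}(a). Finally, \eqref{E:size} and Lemma \ref{L:projections}(a)
give $|h_i(P_0)| \le \frac15$, so $P_0 \in D$. Corollary \ref{C:domain} now
provides $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Let $\sigma \in G$ and $f = \phi(\sigma)$. By Theorem \ref{T:technical},
$r(fP_0) = \sigma$, and therefore
\[ |\sigma| \le n\, d_\PP(P_0,fP_0). \]
In particular $\phi$ is injective. Applying \eqref{E:upper} to the action of
$\Mod(S)$ on $\PP(S)$, we obtain
\[ |\sigma| \le n\lambda\, |f|, \]
where $|f|$ is word length in $\Mod(S)$. Since $fP_0$ is short for $fx$, Theorems
\ref{T:brock} and \ref{T:linch} give
\[ |\sigma| \le nA\, d_\WP(x,fx) + nB \le nAA'\, d_\T(x,fx) + nB. \]
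By Section \ref{S:qi}, these three bounds show that $\phi$ and the two orbit maps
are quasi-isometric embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:retract}]
Apply Theorem \ref{T:technical} to $f_1^k,\ldots,f_n^k$ with $k$ large, and
identify $G$ with its image under $\phi$. The map $f \mapsto r(fP_0)$ is
$G$--equivariant and sends $1$ to $1$, so it is the identity on $G$. It is
$n\lambda$--Lipschitz by \eqref{E:upper}.
\end{proof}

\end{document}
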